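# The dominant saddle of the toric entropy function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy function of a toric quiver gauge theory is usually extracted from the superconformal index by assuming that vanishing holonomies dominate the Cardy-like limit. We prove this dominance among all solutions of the Bethe Ansatz equations, continuous families included. The result holds for every toric quiver and every $N$, in an open set of chemical potentials containing the superconformal point. We also determine the largest exponent for arbitrary baryonic chemical potentials, in an $N$-independent range of mesonic ones. At large $N$ it is the inverse Sasakian volume, which exceeds the cubic anomaly away from the baryonic extremum.

## 1 Introduction

The entropy of supersymmetric AdS$_5$ black holes is the Legendre transform of an entropy function [1], which for $\mathcal N=4$ SYM was derived in [2]. For toric quivers with gauge group $SU(N)^G$, Amariti, Garozzo and Lo Monaco [3] obtained from the Cardy-like limit of the index

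$$S_E=-\frac{i\pi N^2}{\omega_1\omega_2}f(\Delta),\qquad f(\Delta)=\frac16\,C_{IJK}\Delta_I\Delta_J\Delta_K,\qquad C_{IJK}=|\det(V_I,V_J,V_K)|, \tag{1.1}$$

where the $V_I$ are the toric vectors. They evaluated the holonomy potential at the origin, and conjectured that some regime of chemical potentials always makes this saddle dominant.

Dominance was shown in [4] for non-chiral quivers with restricted charges, and for chiral ones under the ansatz that all nodes have the same holonomies. The Bethe Ansatz formula [5] then reproduced (1.1) from one "basic" solution [6]. The subleading terms [7] and the general Legendre transform [8] are also known. Most recently, [9] mapped Bethe solutions to Cardy saddles for general quivers, with dominance still an assumption. The obstacle is that the Bethe equations have many solutions, including continuous families, which are classified only at low rank [10].

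Here we bound all the solutions without classifying them. This proves the conjecture of [3] among Bethe solutions, for every toric quiver and every rank. It also corrects (1.1): when baryonic chemical potentials are turned on, the largest exponent at large $N$ is

$$S_E=-\frac{i\pi N^2}{\omega_1\omega_2}\,\frac{\pi^3}{27\,\mathrm{Vol}(b)},\qquad (b,1)=\sum_I\Delta_IV_I , \tag{1.2}$$

for $b$ near the Sasaki–Einstein value. Our theorem is an unconditional statement about Bethe solutions. Transferring it to the index uses the Bethe Ansatz formula, in the form specified at the end of section 2.

The idea is to extend a solution to a lattice of Seiberg dual frames and to average the potential over that lattice. We borrow the discrete Abel map and the role of the octahedron relation from Fock [14], the Lax and Hecke description of Bethe-type equations from [15], and the link between duality, cluster mutation and integrability from [16].

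Section 2 states the result. Section 3 maximizes the entropy function over the whole torus of chemical potentials. Section 4 constructs the extension, and section 5 performs the average. Examples follow in section 6 and conclusions in section 7. Two technical steps are in the appendices.

## 2 The Cardy-like limit and the Bethe equations

### 2.1 Toric data

Consider a consistent dimer model with toric diagram $P$. Let $v_1,\dots,v_d$ be the boundary lattice points of $P$ in counterclockwise order, and $V_I=(v_I,1)$. The zigzag paths have homology classes $w_\alpha=v_\alpha-v_{\alpha-1}$.

Lift the dimer to the plane. The discrete Abel map $\mathbf d$ assigns a vector in $\mathbb Z^d$ to each gauge node and to each white or black superpotential vertex. We call the sum of the entries of a vector its degree, and abbreviate $m+\mathbf e_\alpha$ by $m+\alpha$. We use four standard facts [13, 14].

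1. Each arrow $e:k\to l$ is the crossing of an ordered pair of zigzags $(\alpha,\beta)$, its type, with $w_\alpha\ne w_\beta$. If $\circ,\bullet$ are its two vertices and $m_e=\mathbf d(\circ)$, then
$$\mathbf d(k)=m_e+\beta,\qquad \mathbf d(l)=m_e+\alpha,\qquad \mathbf d(\bullet)=m_e+\alpha+\beta .$$
Nodes have degree zero, and we give one node $\mathbf d=0$.
2. On the torus, the number of arrows of type $(\alpha,\beta)$ minus the number of type $(\beta,\alpha)$ is $\det(w_\alpha,w_\beta)$.
3. Translations of the plane shift $\mathbf d$ by the lattice $\Pi=\{(\det(h,w_\alpha))_\alpha: h\in\mathbb Z^2\}$.
4. The lifts of a zigzag $\alpha$ cut the plane into strips, numbered by $\mathbf d_\alpha$.

We take $\omega_1=\omega_2=\tau$, so that $\sum_I\Delta_I=1+2\tau$. (Integer multiples of $\tau$ lead to the same Bethe equations [5].) An arrow of type $(\alpha,\beta)$ has chemical potential $\Delta_e=\Delta_\alpha+\dots+\Delta_{\beta-1}$, summed cyclically. Define $u_\alpha$ by $u_{I+1}-u_I=\Delta_I$. Then $\Delta_e=u_\beta-u_\alpha$ on the curve $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$. At a node with $n_f$ outgoing arrows, anomaly cancellation reads $\sum_{e\ni k}\Delta_e=(n_f-1)\sum_I\Delta_I$.

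### 2.2 Bethe saddles

For $a=x+x'\tau\in E$ with $x,x'$ real, write $x(a)=x\in\mathbb R/\mathbb Z$. As $\tau\to0$, the integrand of the index behaves as $\exp(-i\pi F/\tau^2)$, where

$$F(x;\Delta)=\sum_{e:k\to l}\ \sum_{i,j=1}^N\chi\big(x_i^{(k)}-x_j^{(l)}+\Delta_e\big),\qquad \chi(x)=\tfrac16\{x\}(1-\{x\})(1-2\{x\}). \tag{2.1}$$

Here $\Delta$ is real with $\sum_I\Delta_I=1$, and $F=-V_2/6$ in the notation of [3]. The largest $F$ dominates when $\mathrm{Re}(i/\tau^2)<0$.

Now take holonomies $a_i^{(k)}\in E$ with $\sum_ia_i^{(k)}=0$. Let $Y_k$ be the elliptic function with zeros at $a_j^{(l)}-\Delta_e$ for $e:k\to l$, and poles at $a_j^{(l)}+\Delta_e$ for $e:l\to k$. It exists by anomaly cancellation. The Bethe equations [5] are

$$Y_k\big(a_1^{(k)}\big)=\dots=Y_k\big(a_N^{(k)}\big)\qquad\text{for all }k. \tag{2.2}$$

As usual, a *solution* has distinct holonomies at each node, and no factor in (2.2) is zero or infinite. It need not be isolated. We assume throughout the generic condition that the points $p_\alpha=Nu_\alpha$ are distinct in $E$. This does not restrict the limiting real $\Delta$.

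The basic solution is $a_i^{(k)}=\frac\tau N\big(i-\frac{N+1}2\big)$ [6].

Fix a closed sector inside the upper half plane. We call $x$ a **Bethe saddle** at $\Delta$ if $(x,\Delta)$ is the limit of the $x$-components of solutions and of their chemical potentials, along some sequence $\tau\to0$ in the sector. Such pairs form a closed set. The **origin** means the $N$ configurations in which all $x_i^{(k)}$ are equal.

### 2.3 The result

For $b$ inside $P$, put $\ell_\alpha=\det(w_\alpha,b-v_\alpha)>0$ and

$$\frac1{f_P(b)}=\sum_I\frac{\det(w_I,w_{I+1})}{\ell_I\ell_{I+1}},\qquad \hat\Delta_I(b)=f_P(b)\,\frac{\det(w_I,w_{I+1})}{\ell_I\ell_{I+1}} . \tag{2.3}$$

By [11], $f_P(b)=\pi^3/(27\,\mathrm{Vol}(b))$, where $\mathrm{Vol}(b)$ is the Sasakian volume for the Reeb vector $3(b,1)$. Let $f_*=f_P(b_*)$ be the maximum of $f_P$. The superconformal R-charges are $2\hat\Delta(b_*)$.

The mesonic part of $\Delta$ is $b(\Delta)=\sum_I\Delta_Iv_I$. Since $\sum_\alpha u_\alpha w_\alpha=v_d-b$, the baryonic variations of $u$, which fix $b$, form the space $\Pi^\perp$.

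**Theorem.** *For every toric quiver there are a neighbourhood $U$ of $b_*$ and a constant $C$ such that the following hold for all $N\ge2$.*

*(a) For every real $\Delta$, every Bethe saddle has $|F|\le N^2f_*$.*

*(b) If $b=b(\Delta)\in U$, then*
$$N^2f_P(b)-C\ \le\ \max_{\rm Bethe\ saddles}F\ \le\ N^2f_P(b).$$

*(c) Let $b\in U$. There are a neighbourhood of $\hat\Delta(b)$ and a gap $\delta>0$, depending on $N$, such that in this neighbourhood the origin has $F=N^2f(\Delta)$ and every other Bethe saddle has $F\le N^2f(\Delta)-\delta$. The only solutions approaching the origin are the basic solution and its images under the diagonal $\mathbb Z_N$.*

To pass to the index one needs the following input: the index is a sum of contributions of Bethe solutions, each bounded by $|e^{-i\pi F/\tau^2}|\,e^{o(|\tau|^{-2})}$. The formula of [5] has this form when the solutions are isolated and their prefactors are subleading. The weight of a continuous family is not known in general [9], and we do not compute it.

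Given this input, (c) establishes (1.1) together with the corrections of [7]. Part (b) gives (1.2) as an upper bound on the growth, attained unless the maximal solutions cancel.

## 3 The entropy function on the whole torus

By fact 2, $F(0;\Delta)=N^2\Phi(u)$, where

$$\Phi(u)=\sum_{\alpha<\beta}\det(w_\alpha,w_\beta)\,\chi(u_\beta-u_\alpha),\qquad u\in(\mathbb R/\mathbb Z)^d . \tag{3.1}$$

We will need $\Phi$ for every ordering of the $u_\alpha$ on the circle. Call *the chamber* the region where every cyclic sum $\Delta_\alpha+\dots+\Delta_{\beta-1}$ with $w_\alpha\neq w_\beta$ lies in $(0,1)$. It contains every $\hat\Delta(b)$. Let $\hat u(b)$ be the corresponding $u$.

**Lemma 1.**

*(i) In the chamber, $\Phi=f$.*

*(ii) At fixed $b$ inside $P$, $f$ has the unique nondegenerate maximum $f_P(b)$, at $\hat\Delta(b)$.*

*(iii) On the whole torus $|\Phi|\le f_*$. Up to a common rotation of the $u_\alpha$, the value $f_*$ is attained only at $\hat u(b_*)$, and this maximum is nondegenerate.*

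Parts (i) and (ii) are essentially known [12]. We rederive them in the form needed for (iii).

*Proof.* In terms of Bernoulli polynomials, define the closed polygon

$$\gamma(t)=-\tfrac12\sum_\alpha w_\alpha B_2(\{t-u_\alpha\}).$$

Its velocity $\dot\gamma$ jumps by $w_\alpha$ at $t=u_\alpha$. Since $\int_0^1B_2(\{t-u\})B_1(\{t-u'\})\,dt=\chi(u'-u)$ and $\chi'=B_2$,

$$\Phi=\int_0^1\det(\gamma,\dot\gamma)\,dt,\qquad \frac{\partial\Phi}{\partial u_\alpha}=-2\det(\gamma(u_\alpha),w_\alpha). \tag{3.2}$$

(i) If all $\Delta_I>0$, the edges of $\gamma$ are $\Delta_I(v_I-b)$. Hence

$$\Phi=\sum_{I<J}\Delta_I\Delta_J\det(v_I-b,v_J-b)=\sum_{I<J}\sum_K\Delta_I\Delta_J\Delta_K\det(V_I,V_J,V_K)=f .$$

Both sides are polynomial in the chamber, so they agree throughout it.

(ii) At fixed $b$, $f$ is twice the area form on closed polygons with edge directions $v_I-b$. This form has signature $(1,d-3)$ [17]. The polygon $\gamma_b=\{p:\det(p,v_I-b)\le1\ \ \forall I\}$ has vertices $-w_\alpha/\ell_\alpha$. It therefore corresponds to $\hat\Delta/f_P$ and has area $1/(2f_P)$. Its mixed area with the polygon $\Delta$ is $\frac12\sum_I\Delta_I$. So baryonic variations are orthogonal to $\gamma_b$, and the form is negative definite on them.

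(iii) The polygon $\gamma_b$ is a rotation of the polar of $P-b$. Thus $1/f_P(b)=\int e^{b\cdot\xi-h_P(\xi)}d^2\xi$, with $h_P$ the support function of $P$. This has positive definite Hessian and diverges at $\partial P$. With (ii), it follows that $\hat\Delta(b_*)$ is the unique maximum of $f$ on the closed simplex, and is nondegenerate. Since $\Phi$ is odd, it remains to show that a global maximizer of $\Phi$ is cyclically ordered.

Let the maximum be $h>0$. By (3.2), $\gamma(u_\alpha)$ is parallel to $w_\alpha$. So $\det(\gamma,\dot\gamma)$ has no jumps and equals $h$ at all times. In particular $\gamma\neq0$, and we can write $w_\alpha=-c_\alpha\gamma(u_\alpha)$. The one-sided second derivatives in $u_\alpha$ are $-2\det(\dot\gamma,w_\alpha)=-2c_\alpha h$, so $c_\alpha>0$.

Consider the velocity polygon, traced by $\dot\gamma$ with edges $w_\alpha$. Both it and $\gamma$ wind strictly counterclockwise around $0$, the same number $r$ of times. If $r=1$, the $u_\alpha$ are ordered like the directions $w_\alpha$, as required.

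Suppose $r\ge2$. Let $K$ be the convex hull of the velocity polygon, and set $D=\{p:\det(p,v)\le h\ \ \forall v\in K\}$. The curve $\gamma$ avoids the interior of $D$ and sweeps area $h/2$, so $h/2\ge r\,\mathrm{Area}(D)$. Traverse each side of $D$ with velocity equal to the corresponding vertex of $K$. This takes time $T=2\,\mathrm{Area}(D)/h\le1/r$. Dilating space and time by $1/T$ gives a curve $\tilde\gamma$ of period one with

$$\int_0^1\det(\tilde\gamma,\dot{\tilde\gamma})\,dt=h/T\ge2h .$$

The velocity jumps of $\tilde\gamma$ are the edges of $K$. The outer radial envelope of the velocity polygon passes through the vertices of $K$ in order, and consists of disjoint pieces of the segments $w_\alpha$. So each edge of $K$ is a sum of such pieces. The unused pieces sum to zero and can all be placed at one time.

Hence $\ddot{\tilde\gamma}=\sum_\alpha w_\alpha\mu_\alpha$ for probability measures $\mu_\alpha$. Because $\det(w_\alpha,w_\alpha)=0$, the last integral equals $\int\Phi\,d\mu_1\cdots d\mu_d\le h$. This is a contradiction. $\square$

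## 4 Bethe solutions and the zigzag lattice

Let $L\subset\mathbb Z^d$ be the lattice of vectors of degree zero. The nodes of the plane quiver occupy a two-dimensional slice of $L$.

**Lemma 2.** *Given a Bethe solution, there are effective divisors $A_n$ of degree $N$ on $E$, for $n\in L$, with the following properties.*

- **(E1)** *$A_{\mathbf d(k)}=\{a_i^{(k)}+\mathbf d(k)\cdot u\}$ for every node $k$.*
- **(E2)** *The points of $A_n$ sum to $N\,n\cdot u$.*
- **(E3)** *For $\lambda\in\Pi$, $A_{n+\lambda}$ is the translate of $A_n$ by $\lambda\cdot u$.*
- **(E4)** *Take $m$ of degree $-2$ and four distinct indices, written $1,2,3,4$. Set $A_{ij}=A_{m+i+j}$. Then $A_{12}+A_{34}$, $A_{13}+A_{24}$ and $A_{14}+A_{23}$ belong to one pencil.*

*Proof.* Choose lifts to $\mathbb C$ with $\sum_ia_i^{(k)}=0$. Let $\theta$ be the odd Jacobi theta function. Let $\Theta(\sigma)$ be the $N$-dimensional space of entire functions with the multipliers of $\theta(y)^{N-1}\theta(y-\sigma)$. For any node or vertex put $\sigma=N\,\mathbf d\cdot u$. Define $A_k$ by the right side of (E1), and

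$$Q_k(y)=\prod_{a\in A_k}\theta(y-a)\in\Theta(\sigma_k).$$

After the shift by $\mathbf d(k)\cdot u$, we have $Y_k=\prod_{k\to l}Q_l\big/\prod_{l\to k}Q_l$.

**Bundles.** On a second copy of $E$, with coordinate $z$, define rank $N$ bundles with fibres

$$\mathcal E_\circ=\Theta(z+\sigma_\circ),\qquad \mathcal E_k=\mathbb C^{A_k},\qquad \mathcal E_\bullet=\Theta(\sigma_\bullet-z)^* .$$

They are glued under $z\to z+\tau$ by multiplication by $e^{2\pi iy}$. Thus $\mathcal E_k=\bigoplus_{a\in A_k}\mathcal P_a$, where $\mathcal P_a=\mathcal O([a]-[0])$.

For a node and its adjacent vertices, define maps $\mathcal E_\circ\to\mathcal E_k\to\mathcal E_\bullet$ by

$$\psi\mapsto\big(h_{\circ k}(a)\,\psi(a)\big)_a,\qquad (\phi_a)_a\mapsto\Big(\psi'\mapsto\sum_{a\in A_k}\frac{h_{k\bullet}(a)\,\phi_a\,\psi'(a)}{Q_k'(a)}\Big),$$

with nonzero coefficients $h$ to be chosen. If the two ends of such a map are separated by the zigzag $\alpha$, its determinant is an elliptic Vandermonde determinant proportional to $\theta(z-p_\alpha)$. So the map is invertible except at $p_\alpha$, where its determinant has a simple zero.

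**Flatness.** For an arrow $e:k\to l$ we have $\sigma_\circ+\sigma_\bullet=\sigma_k+\sigma_l$, so $\psi\psi'/(Q_kQ_l)$ is elliptic. By the residue theorem, the two maps $\mathcal E_\circ\to\mathcal E_\bullet$ through $k$ and through $l$ coincide provided

$$h_{\circ k}h_{k\bullet}=\nu_e/Q_l\ \text{ on }A_k,\qquad h_{\circ l}h_{l\bullet}=-\nu_e/Q_k\ \text{ on }A_l,$$

for some constant $\nu_e\ne0$. Incoming and outgoing arrows alternate around a node. These equations can therefore be solved there exactly when

$$\prod_{\rm out}\nu_e\Big/\prod_{\rm in}(-\nu_e)=Y_k(a)\qquad\text{for all }a\in A_k .$$

By the Bethe equations, the right side does not depend on $a$. Since the plane is contractible, such constants $\nu_e$ exist, and they are unique up to rescalings at the vertices.

**Extension.** All the squares now commute, so all the bundles share one space of rational sections. They differ only in their lattices of regular sections at the points $p_\alpha$. By fact 4, the lattice at $p_\alpha$ depends only on $\mathbf d_\alpha$. We obtain chains

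$$\dots\subset\Lambda_\alpha(j)\subset\Lambda_\alpha(j+1)\subset\dots$$

with one-dimensional quotients. For any $n\in\mathbb Z^d$, let $\mathcal E(n)$ be the bundle with lattices $\Lambda_\alpha(n_\alpha)$. Then $\mathcal E(\mathbf d(k))=\mathcal E_k$ and $\det\mathcal E(n)=\mathcal O(\sum_\alpha n_\alpha[p_\alpha])$.

A translation $\lambda\in\Pi$ shifts every $Q_k$ by $\lambda\cdot u$, and changes the $\nu_e$ only by vertex rescalings. It therefore induces isomorphisms

$$\mathcal E(n)\otimes\mathcal P_{\lambda\cdot u}\cong\mathcal E(n+\lambda), \tag{4.1}$$

which compose up to constant factors.

**Divisors.** For $n\in L$, let $\vartheta_n(y)$ be the determinant of cohomology of $\mathcal E(n)\otimes\mathcal P_{-y}$. It is a section of a degree $N$ line bundle on $E$. It vanishes identically exactly when $\mathcal E(n)$ is unstable. Otherwise its zeros are the points $a$ for which $\mathcal P_a$ is a Jordan–Hölder factor of $\mathcal E(n)$ [18].

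The cohomology of the degree two bundle $\mathcal E(m+1+2+3+4)\otimes\mathcal P_{-y}$ is computed by a matrix with two more columns than rows. Lowering one of the four lattices adds one row. The six $\vartheta_{ij}$ are the determinants obtained by adding two of these four rows, so they obey the Plücker relation

$$\vartheta_{12}\vartheta_{34}-\vartheta_{13}\vartheta_{24}+\vartheta_{14}\vartheta_{23}=0 . \tag{4.2}$$

If no $\vartheta_n$ vanishes identically, let $A_n$ be its divisor. Then (E1) holds by construction, (E2) follows from $\det\mathcal E(n)$, (E3) from (4.1), and (E4) from (4.2). Appendix A treats the case in which some $\vartheta_n$ vanish identically. $\square$

Property (E4) gives an identity for the potential. For $a=x+x'\tau$, define the odd function

$$\chi_\tau(a)=\frac{\tau^2\bar\tau}{4\pi^3i}\sum_{(r,s)\neq(0,0)}\frac{e^{2\pi i(sx-rx')}}{(r+s\tau)^2(r+s\bar\tau)} .$$

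The terms with $r=0$ sum to $\chi(x)$. The others are $O(|\tau|^2)$, uniformly in $a$.

Bloch's relation for the elliptic dilogarithm [19] states that, for every nonconstant elliptic function $g$,

$$\sum_{a,a'}\mathrm{ord}_a(g)\,\mathrm{ord}_{a'}(1-g)\,\chi_\tau(a-a')=0 .$$

Write $(D,D')=\sum_{a\in D,\,a'\in D'}\chi_\tau(a-a')$. If $D_1,D_2,D_3$ are distinct members of a pencil, then $D_1-D_3$ and $D_2-D_3$ are the divisors of some $g$ and $1-g$. Hence

$$(D_1,D_2)+(D_2,D_3)+(D_3,D_1)=0 . \tag{4.3}$$

If two of the divisors coincide, (4.3) holds by antisymmetry.

## 5 The dominant saddle

Fix a Bethe saddle, and apply Lemma 2 along a sequence of solutions defining it. After passing to a diagonal subsequence, each $x(A_n)$ converges to a multiset $X_n$ of $N$ points on the circle. Properties (E1)–(E3) pass to the limit.

Let $x_n$, for $n\in L$, be independent random points, each uniform on $X_n$. For $m$ of degree $-1$ put

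$$c_{\alpha\beta}(m)=\mathbb E\,\chi(x_{m+\beta}-x_{m+\alpha}).$$

This is antisymmetric in $\alpha,\beta$ and $\Pi$-periodic in $m$. Write $c_e=c_{\alpha\beta}$ for an arrow of type $(\alpha,\beta)$. By (E1) and fact 2,

$$\frac F{N^2}=\sum_ec_e(m_e),\qquad\qquad \sum_ec_e(m)=\mathbb E\,\Phi(x_{m+1},\dots,x_{m+d}). \tag{5.1}$$

The first sum evaluates each arrow at its own base point. The second uses one base point for all arrows, and is controlled by Lemma 1. We now relate the two.

### 5.1 Averaging over duality frames

**Lemma 3.** *The sum $\sum_ec_e(m_e+n)$ is independent of $n\in L$.*

*Proof.* Set $T_{\alpha\beta\gamma}=c_{\alpha\beta}+c_{\beta\gamma}+c_{\gamma\alpha}$. Expand (4.3) for the three divisors in (E4) and let $\tau\to0$. The twelve terms give

$$T_{234}(m+1)-T_{134}(m+2)+T_{124}(m+3)-T_{123}(m+4)=0 . \tag{5.2}$$

Work in the exterior algebra on the $\mathbf e_\alpha$ over the group ring of $\mathbb Z^d/\Pi$, whose generators we call $t_\alpha$. Define contractions by $\iota\,\mathbf e_\alpha=1$ and $\iota_t\,\mathbf e_\alpha=t_\alpha$. Regard $c$ as the functional $t^m\,\mathbf e_\alpha\wedge\mathbf e_\beta\mapsto c_{\alpha\beta}(m)$. Then (5.2) says that $c$ vanishes on $\iota\iota_t$ of any four-form with coefficients of degree $-2$.

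The quiver defines the two-form $\Sigma=\sum_et^{m_e}\,\mathbf e_\alpha\wedge\mathbf e_\beta$. Its contractions are

$$\iota\Sigma=\sum_et^{\mathbf d(\circ)}(\mathbf e_\beta-\mathbf e_\alpha),\qquad \iota_t\Sigma=\sum_et^{\mathbf d(\bullet)}\big(t_\beta^{-1}\mathbf e_\beta-t_\alpha^{-1}\mathbf e_\alpha\big).$$

The first telescopes to zero around each white vertex, and the second around each black vertex. Therefore, for any $\alpha,\beta$ and any $m$ of degree $-1$,

$$\iota\iota_t\big(t^m\,\mathbf e_\alpha\wedge\mathbf e_\beta\wedge\Sigma\big)=t^m(t_\alpha-t_\beta)\Sigma .$$

So $c(t^{m+\alpha}\Sigma)=c(t^{m+\beta}\Sigma)$. The vectors $\mathbf e_\alpha-\mathbf e_\beta$ generate $L$, which proves the lemma. $\square$

For $0<\epsilon\le1$, let $\langle\,\cdot\,\rangle$ be the average over all $m$ of degree $-1$, with weight proportional to $e^{-\epsilon|m|}$. Translating the argument of a function $\phi$ by a fixed vector changes $\langle\phi\rangle$ by $O(\epsilon)\langle|\phi|\rangle$. Here and below, constants depend only on the quiver.

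Average Lemma 3 over $n$, and then translate each arrow to a common base point. By (5.1),

$$F/N^2=\langle\mathbb E\,\Phi\rangle+O(\epsilon). \tag{5.3}$$

Letting $\epsilon\to0$ and using Lemma 1(iii) proves **part (a)**.

### 5.2 Mesonic and baryonic chemical potentials

Let $b=b(\Delta)$ be near $b_*$, and set $\hat u=\hat u(b)$ and $\xi_n=x_n-n\cdot\hat u$. Since $u-\hat u\in\Pi^\perp$, property (E3) shows that $\xi_n$ and $\xi_{n+\lambda}$ have the same distribution for $\lambda\in\Pi$.

Let $\|x\|$ be the distance from $x$ to $\mathbb Z$, and $s(x)=\sin(2\pi x)/2\pi$. From $|s(x)-x|\le\pi x^2$ we get

$$\Big|s\Big(\sum_iy_i\Big)-\sum_is(y_i)\Big|\le2\pi\Big(\sum_i\|y_i\|\Big)^2 . \tag{5.4}$$

Define

$$s_{\alpha\beta}(m)=\mathbb E\,s(\xi_{m+\beta}-\xi_{m+\alpha}),\qquad \rho(m)=\sum_{\alpha<\beta}\mathbb E\|\xi_{m+\beta}-\xi_{m+\alpha}\|^2,\qquad \eta=\rho+\sum_{\alpha<\beta}|s_{\alpha\beta}| .$$

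Because $\chi'$ is Lipschitz, $|c_{\alpha\beta}-\chi(\hat u_\beta-\hat u_\alpha)|\le C\eta$. Subtracting these constants before translating the arrows sharpens (5.3) to

$$F/N^2-f_P(b)=\langle\mathbb E\,\Phi-f_P(b)\rangle+O(\epsilon)\langle\eta\rangle . \tag{5.5}$$

Put $g=\nabla\Phi(\hat u)$. It tends to zero as $b\to b_*$, and it lies in the real span of $\Pi$ by Lemma 1(ii). There is a $c_0>0$ such that, for all $b$ near $b_*$ and all $\xi\in(\mathbb R/\mathbb Z)^d$,

$$\Phi(\hat u+\xi)\le f_P(b)+\sum_\alpha g_\alpha\,s(\xi_\alpha-\xi_1)-c_0\sum_{\alpha<\beta}\|\xi_\beta-\xi_\alpha\|^2 . \tag{5.6}$$

Near the diagonal this is Taylor's theorem with the nondegenerate Hessian of Lemma 1(iii). Away from the diagonal it follows from uniqueness of the maximum and compactness.

Periodicity controls the linear term in (5.6). For each of two generators $\lambda$ of $\Pi$, join $n$ to $n+\lambda$ by a path with $\lambda_\alpha$ signed steps $\mathbf e_\alpha-\mathbf e_1$ for every $\alpha>1$. The variables at the two endpoints are independent and identically distributed, so $\mathbb E\,s(\xi_{n+\lambda}-\xi_n)=0$. Apply (5.4) to the increments along the path and average over $n$. This gives

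$$\Big|\Big\langle\sum_\alpha\lambda_\alpha s_{1\alpha}\Big\rangle\Big|\le C\langle\rho\rangle+C\epsilon\langle\eta\rangle .$$

Choose $U$ so small that the resulting coefficient $C|g|$ of $\langle\rho\rangle$ is at most $c_0/2$. This choice does not involve $N$. Then (5.5) and (5.6) give

$$F/N^2-f_P(b)\le-\tfrac12c_0\langle\rho\rangle+C\epsilon\langle\eta\rangle . \tag{5.7}$$

Since $\eta$ is bounded, letting $\epsilon\to0$ gives the upper bound in (b).

For the lower bound, take $\delta u\in\frac1N(\mathbb Z^d\cap\Pi^\perp)$. The center shift

$$a_i^{(k)}\to a_i^{(k)}+\mathbf d(k)\cdot\delta u \tag{5.8}$$

has the same effect as $u\to u+\delta u$. Applied to the basic solution, it produces a Bethe saddle with $F=N^2\Phi(u+\delta u)$. We can bring $u+\delta u$ within $O(1/N)$ of $\hat u$, where $\Phi$ is stationary along $\Pi^\perp$. Then $F=N^2f_P(b)+O(1)$, which completes **part (b)**.

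### 5.3 Uniqueness

Suppose now that $u=\hat u$. By (E2), the $N$ possible values of each $\xi_n$ sum to zero modulo one. Pair the values of $\xi_{m+\alpha}$ with those of $\xi_{m+\beta}$ by a bijection, so that the $N$ differences also sum to zero. Apply (5.4) and Cauchy–Schwarz, and average over bijections. This gives $|s_{\alpha\beta}|\le2\pi N\rho$, and hence $\eta\le CN\rho$.

Taking $\epsilon$ to be a small multiple of $1/N$ in (5.7), we find

$$F/N^2-f_P(b)\le-\tfrac14c_0\langle\rho\rangle .$$

All the weights are positive, so $F=N^2f_P(b)$ forces $\rho(m)=0$ for every $m$. At $m=m_e$ this says that all the holonomies at the two ends of $e$ are equal. The quiver is connected, so the saddle is the origin.

The pairs $(x,\Delta)$ of Bethe saddles form a closed set. By compactness, for $\Delta$ near $\hat\Delta(b)$, the Bethe saddles outside any fixed neighbourhood of the origin have $F\le N^2f(\Delta)-\delta$ for some $\delta>0$. Appendix B shows that a small neighbourhood contains only the basic solution and its diagonal center images. This proves **part (c)**. $\square$

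## 6 Examples

### 6.1 The conifold

Here $P$ is the unit square, $b=(\Delta_2+\Delta_3,\ \Delta_3+\Delta_4)$, and

$$f_P(b)=b_1(1-b_1)\,b_2(1-b_2),\qquad f(\Delta)=f_P(b)-B^2,\qquad B=\Delta_1\Delta_3-\Delta_2\Delta_4 .$$

The shifts (5.8) change $B$ by multiples of $1/N$. The best shifted basic solution has $F=N^2f_P(b)-\|NB\|^2$. At fixed $B\ne0$ and large $N$, it exceeds the value (1.1) by approximately $N^2B^2$.

This effect does not depend on the Bethe Ansatz. The shift (5.8) is a change of variables in the matrix integral, so the index itself is invariant under $u\to u+\delta u$. Thus (1.1) cannot hold on an $N$-independent open set whenever $d>3$, and the neighbourhood in (c) has to shrink with $N$.

### 6.2 dP$_1$

This example shows why the restriction to Bethe saddles is necessary. In the labelling of [3], node 3 has incoming arrows with chemical potentials $\Delta_1,\Delta_2,\Delta_4$, and outgoing arrows with $\Delta_1,\ \Delta_2+\Delta_3,\ \Delta_3+\Delta_4$. Set all its holonomies to $t$ and the others to zero. As long as no argument of $\chi$ crosses an integer,

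$$F=N^2\big(f(\Delta)-2\Delta_1\Delta_3\,t-t^2\big).$$

The $SU(N)$ configuration $t=-1/N$ exceeds the origin by $2N\Delta_1\Delta_3-1$. So at large $N$ the origin fails to maximize the unrestricted potential at every point of the open simplex. At the superconformal point, where $\Delta_1=(\sqrt{13}-3)/2$ and $\Delta_3=(5\sqrt{13}-17)/6$, it fails for all $N\ge10$.

By (a), the higher configuration at the superconformal point is not a Bethe saddle. This can be checked directly. The computation of appendix B gives $Y_2(y)\propto e^{2\pi i(N-2)y/\tau}$ there, and this function takes each value only $N-2$ times. In three-dimensional terms, node 2 has Chern–Simons level below $N$ and no supersymmetric vacuum.

### 6.3 The $Y^{pq}$ family

For the vertices $(0,0),(1,0),(0,p),(-1,p-q)$, formula (2.3) gives

$$\frac1{f_P(b)}=\frac{p-q}{\ell_1\ell_2}+\frac p{\ell_2\ell_3}+\frac{p+q}{\ell_3\ell_4}+\frac p{\ell_4\ell_1},$$

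where

$$\ell_1=b_2+(p-q)b_1,\qquad \ell_2=b_2,\qquad \ell_3=p-pb_1-b_2,\qquad \ell_4=p+qb_1-b_2 .$$

For $b\in U$ and any baryonic chemical potential, the largest Bethe exponent is $N^2f_P(b)+O(1)$.

## 7 Conclusions

For every toric quiver, no Bethe solution has a Cardy exponent larger than that of the universal black hole. Near the superconformal point the basic solution dominates with a gap. For general baryonic chemical potentials, its center shifts maximize the cubic anomaly over the baryonic directions, which leaves the inverse Sasakian volume.

Two questions remain. First, an unconditional theorem for the matrix integral needs an estimate on the weights of continuous families. Our result shows that any estimate of size $e^{o(|\tau|^{-2})}$ suffices. Second, the neighbourhood $U$ comes from compactness and is not explicit. Outside it we have only the bound (a) and the lower bounds given by (5.8).

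## A Unstable bundles

We finish the proof of Lemma 2 when some $\vartheta_n$ vanish identically. We deform the chains of lattices and keep the leading term of $\vartheta_n$, using a flag valuation as in [20]. The flag is chosen to preserve periodicity.

**The deformation space.** Choose windows $J_\alpha\le j\le J'_\alpha$. Let $\mathcal B$ parametrize, for every $\alpha$, chains of lattices $\Lambda'_\alpha(j)$ with one-dimensional quotients and $\Lambda'_\alpha(J_\alpha)=\Lambda_\alpha(J_\alpha)$. It is a tower of $\mathbb P^{N-1}$-bundles, hence smooth and irreducible. Each $\vartheta_n$ with $n$ in the window extends to a section on $\mathcal B\times E$, and (4.2) holds in this family.

If $J_\alpha\le\min(n_\alpha,0)$ for all $\alpha$, this section is nonzero. To see this, start from $\mathcal G=\mathcal E(\min(n,0))\subset\mathcal E(0)$. It has $H^0(\mathcal G\otimes\mathcal P_{-y})=0$ for generic $y$. While $\deg\mathcal G<0$, the dual $\mathcal G^*$ has a semistable subbundle of positive degree. So $\mathcal G^*\otimes\mathcal P_y$ has a section that does not vanish at any prescribed $p_\alpha$. By Serre duality, a generic one-step enlargement of the lattice at $p_\alpha$ lowers $h^1$ by one and keeps $h^0=0$. Repeating this, we reach $n$ with no cohomology.

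**Invariant flags.** By (4.1), $\Pi$ acts on the lattices at $p_\alpha$ and sends $\Lambda_\alpha(j)$ to $\Lambda_\alpha(j+\lambda_\alpha)$. Let $\mathbb P_{\alpha,j}\cong\mathbb P^{N-1}$ be the space of one-step enlargements of $\Lambda_\alpha(j)$.

Since $w_\alpha$ is primitive, $\Pi$ permutes these spaces transitively at fixed $\alpha$, with cyclic stabilizer. A generator of the stabilizer acts linearly on $\mathbb P_{\alpha,0}$ and fixes the point $\Lambda_\alpha(1)$. Choose an invariant complete flag starting at that point, and transport it to every $\mathbb P_{\alpha,j}$.

**Leading terms.** Take local fibre coordinates $\zeta_{\alpha,j,i}$ on the tower, centred at the original chains and adapted to these flags. Order them lexicographically by $(\alpha,j,i)$. Expand $\vartheta_n$ in these coordinates. Minimize the exponent of the first coordinate, then that of the second, and so on. The coefficient of the resulting monomial is a nonzero section on $E$. Its divisor depends only on the nested subvarieties where the first few coordinates vanish, and hence only on the flags.

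This divisor is independent of the windows once they are large enough. Indeed, $\vartheta_n$ does not involve coordinates with $j\ge n_\alpha$. Lowering $J$ adds coordinates, and setting those to zero recovers the previous series. So the least monomial can only decrease.

Once the series is nonzero, the least monomial cannot involve any newly added coordinate with $\alpha=1$, because those come first. Its $\alpha=1$ part therefore lies in a fixed, well-ordered set $\mathbb N^r$ and eventually stabilizes. The same argument then applies to $\alpha=2$, and so on.

Let $A_n$ be the stable divisor. We check the four properties.

- (E1) holds because at a node $\vartheta_n$ is nonzero before deformation, so it is its own leading term.
- (E2) holds because the degree and determinant of the deformed bundle are constant on $\mathcal B$.
- (E3) holds because $\Pi$ maps windows to windows and preserves the flags and their order.
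- (E4) holds because leading terms multiply. In (4.2), the least monomial must occur in at least two of the three products, and their coefficients sum to zero. The three leading coefficients are therefore linearly dependent.

## B Solutions near the origin

Let $\Delta$ be in the chamber. Shifting by multiples of $\tau$, choose complex representatives with $\sum_I\Delta_I=1$. When $x(y)$ lies in a compact subset of $(0,1)$, the modular transformation gives

$$\theta(y)=\mathrm{const}(\tau)\;e^{-i\pi(y^2-y)/\tau}\,\big(1+O(e^{-c/|\tau|})\big),$$

with a holomorphic, $\tau$-periodic correction.

After a diagonal center shift, suppose that all $x(a_i^{(k)})$ lie in a small fixed neighbourhood of zero. Anomaly cancellation gives $\sum_{e\ni k}(1-2\Delta_e)=2$. Inserting the expansion in $Y_k$ then yields

$$Y_k(y)=\mathrm{const}\cdot e^{2\pi i\,\varphi_k(y)},\qquad \varphi_k(y)=Ny/\tau+\varepsilon_k(y).$$

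The function $\varepsilon_k$ is $\tau$-periodic. It is exponentially small, as are its derivatives in $y$ and in the holonomies.

So $\varphi_k$ is injective on the strip, and increases by $N$ under $y\to y+\tau$. By (2.2), the numbers $\varphi_k(a_i^{(k)})$ differ by integers. These integers are distinct modulo $N$ because the holonomies are distinct.

After relabelling and choosing lifts with $\sum_ia_i^{(k)}=0$, the equations become

$$a_i^{(k)}=\frac\tau N\Big(i-\frac{N+1}2-\varepsilon_k\big(a_i^{(k)}\big)+\frac1N\sum_j\varepsilon_k\big(a_j^{(k)}\big)\Big).$$

For small $\tau$ the right side is a contraction, so there is at most one solution. It is the basic solution.

## References

[1] S. M. Hosseini, K. Hristov, A. Zaffaroni, arXiv:1705.05383 and arXiv:1803.07568.

[2] A. Cabo-Bizet, D. Cassani, D. Martelli, S. Murthy, arXiv:1810.11442; S. Choi, J. Kim, S. Kim, J. Nahmgoong, arXiv:1810.12067; F. Benini, P. Milan, arXiv:1812.09613.

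[3] A. Amariti, I. Garozzo, G. Lo Monaco, *Entropy function from toric geometry*, arXiv:1904.10009.

[4] A. Cabo-Bizet, D. Cassani, D. Martelli, S. Murthy, arXiv:1904.05865.

[5] C. Closset, H. Kim, B. Willett, arXiv:1707.05774; F. Benini, P. Milan, arXiv:1811.04107.

[6] A. González Lezcano, L. A. Pando Zayas, arXiv:1907.12841; A. Lanir, A. Nedelin, O. Sela, arXiv:1908.01737; F. Benini, E. Colombo, S. Soltani, A. Zaffaroni, Z. Zhang, arXiv:2005.12308.

[7] A. González Lezcano, J. Hong, J. T. Liu, L. A. Pando Zayas, arXiv:2007.12604; D. Cassani, Z. Komargodski, arXiv:2104.01464; A. Arabi Ardehali, S. Murthy, arXiv:2104.02051.

[8] A. Amariti, A. Nato, *The entropy of a toric diagram*, arXiv:2612.48494.

[9] A. Eghrari, M. Fazzi, K. Krawczyk, *Black hole entropy from the Bethe–Cardy map*, arXiv:2612.35637.

[10] A. Arabi Ardehali, J. Hong, J. T. Liu, arXiv:1912.04169; A. Eghrari, M. Fazzi, K. Krawczyk, arXiv:2612.11902; M. De Marco, M. Graffeo, A. Zanetti, arXiv:2612.14135.

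[11] D. Martelli, J. Sparks, S.-T. Yau, hep-th/0503183.

[12] A. Butti, A. Zaffaroni, hep-th/0506232; S. Lee, S.-J. Rey, hep-th/0605223; A. Kato, hep-th/0610266.

[13] A. Hanany, D. Vegh, hep-th/0511063; D. Gulotta, arXiv:0807.3012; A. Goncharov, R. Kenyon, arXiv:1107.5588.

[14] V. Fock, arXiv:1503.00289; C. Boutillier, D. Cimasoni, B. de Tilière, arXiv:2112.12622.

[15] F. Nijhoff, O. Ragnisco, V. Kuznetsov, hep-th/9412170; A. Levin, M. Olshanetsky, A. Zotov, nlin/0110045.

[16] M. Yamazaki, arXiv:1203.5784; F. Benini, D. S. Park, P. Zhao, arXiv:1406.2699.

[17] C. Bavard, É. Ghys, Geom. Dedicata 43 (1992) 207.

[18] M. Atiyah, Proc. London Math. Soc. 7 (1957) 414.

[19] S. Bloch, *Higher regulators, algebraic K-theory, and zeta functions of elliptic curves*, AMS (2000); D. Zagier, Math. Ann. 286 (1990) 613.

[20] R. Lazarsfeld, M. Mustaţă, arXiv:0805.4559.
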